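\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\frob}{\mathrm{F}}

\numberwithin{equation}{section}

\begin{document}

\title[Generalized Frobenius numbers]{Generalized Frobenius numbers:\\Bounds by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a=(a_1,\dots,a_n)$ consist of $n\geq 2$ positive integers with greatest common divisor $1$, and let $\frob_s(a)$ be the largest integer having fewer than $s$ representations as a non-negative integral combination of them. Aliev, Fukshansky and Henk bounded $\frob_s(a)$ from both sides by means of multiple lattice coverings of space by a simplex. We derive both bounds, in a slightly sharper form, from a single count: take the non-negative integral solutions of $y_1+\dots+y_n=m$ and divide each $y_i$ by $a_i$ with remainder. The proof uses no lattices, volumes or coverings.
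\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $n\geq 2$, and fix a vector $a=(a_1,\dots,a_n)^\intercal\in\Z_{>0}^n$ whose entries have greatest common divisor $1$. By a \emph{representation} of an integer $b$ we mean a vector $z\in\Z^n_{\geq 0}$ for which $\langle a,z\rangle=a_1z_1+\dots+a_nz_n$ equals $b$. Given an integer $s\geq 1$, the \emph{$s$-Frobenius number} is
\begin{equation*}
 \frob_s(a)=\max\{b\in\Z : b\text{ has fewer than $s$ representations}\}.
\end{equation*}
Negative integers have no representation, so $\frob_s(a)\geq\frob_1(a)\geq -1$. Throughout we write
\begin{equation*}
 \Sigma=a_1+\dots+a_n,\qquad \Pi=a_1\cdots a_n.
\end{equation*}

The case $s=1$ is the classical problem of Frobenius, to which the monograph of Ram\'{\i}rez Alfons\'{\i}n \cite{RA} is devoted. Larger values of $s$ were first considered by Beck and Robins \cite{BR}, who extended the classical formula for two variables to
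\begin{equation}
 \frob_s(a_1,a_2)=s\,a_1a_2-a_1-a_2.
\label{eq:two}
\end{equation}
For arbitrary $n$, R{\o}dseth \cite{Rod} proved
\begin{equation}
 \frob_1(a)\geq \left((n-1)!\,\Pi\right)^{\frac{1}{n-1}}-\Sigma .
\label{eq:classic}
\end{equation}
Killingbergtr{\o} obtained this bound by comparing the volume of a union of unit cubes with that of a simplex (see \cite{RA}). Aliev and Gruber \cite{AG} characterized the best constant that can replace $((n-1)!)^{1/(n-1)}$ in it, starting from Kannan's theorem \cite{Kannan} that $\frob_1(a)+\Sigma$ is the covering radius of a simplex with respect to a lattice. For general $s$, estimates were given by Fukshansky and Sch\"urmann \cite{FS}, and Woods \cite{Woods} found formulas which hold once $s$ is large enough.

The aim of this note is a short proof of the following result of Aliev, Fukshansky and Henk \cite[Theorem 1.1]{AFH}, which holds for every $s$.

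\begin{theorem} For all $n\geq 2$ and $s\geq 1$,
\begin{equation*}
\begin{split}
\frob_s(a)&\geq \left(s\,(n-1)!\,\Pi\right)^{\frac{1}{n-1}}-\Sigma,\\
\frob_s(a)&\leq \frob_1(a)+\left((s-1)\,(n-1)!\,\Pi\right)^{\frac{1}{n-1}}.
\end{split}
\end{equation*}
\label{thm:main}
\end{theorem}

\noindent
In \cite{AFH} these inequalities serve to carry results on the average size of $\frob_1(a)$ over to $\frob_s(a)$. The proof given there introduces an $s$-covering radius and extends Kannan's theorem to it, first for coverings of $\Z^{n-1}$ and then for coverings of the whole space. The radius is then estimated from below by an integration, and from above with the help of van der Corput's theorem. The optimal lower bound found later by Aliev, Henk and Linke \cite{AHL} rests on the same extension of Kannan's theorem, and we know of no other proof of Theorem~\ref{thm:main} in the literature.

Our proof replaces all of these steps by one identity, which writes a binomial coefficient as a sum of exactly $\Pi$ representation numbers. For one value of its parameter all summands are at least $s$, and for another they are all at most $s-1$. These two values give the two bounds. Even for $s=1$ the argument needs no comparison of volumes.

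The ingredients have antecedents. The identity is the coefficient form of an evident relation between generating functions, and we claim no novelty for it, only for its use here. It is a discrete relative of the formula connecting box splines, truncated powers and representation numbers in the work of Dahmen and Micchelli \cite{DM}. Division with remainder is also familiar in the opposite direction, where it writes a representation number as a sum of binomial coefficients; see, for instance, Cimpoea\c{s} and Nicolae \cite{CN}. Finally, the way in which $\frob_1(a)$ enters our upper bound is the arithmetic counterpart of the translation step in \cite[Lemma 2.2]{AFH}. None of these results is assumed below.

The identity is established in Section~\ref{count}. In Section~\ref{bounds} we read off from it two inequalities for binomial coefficients, and from these Theorem~\ref{thm:main}.
\bigskip

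\section{The representation function}
\label{count}

For $u\in\Z^n_{\geq 0}$ we write $|u|=u_1+\dots+u_n$. The possible vectors of remainders modulo $a_1,\dots,a_n$ form the set
\begin{equation*}
 U=\{u\in\Z^n : 0\leq u_i\leq a_i-1,\ 1\leq i\leq n\}.
\end{equation*}
It has $\Pi$ elements, and each of them satisfies $0\leq |u|\leq \Sigma-n$.

\begin{definition} For $b\in\Z$ let
\begin{equation*}
 r(b)=\#\{z\in\Z^n_{\geq 0} : \langle a,z\rangle=b\}.
\end{equation*}
We call $r$ the \emph{representation function} of $a$.
\end{definition}

Every integer $c>\frob_1(a)$ has a representation $w$, and $z\mapsto z+w$ maps the representations of $b$ injectively to those of $b+c$. Thus
\begin{equation}
 r(b)\leq r(b+c)\qquad\text{for all } b,c\in\Z \text{ with } c>\frob_1(a).
\label{eq:mono}
\end{equation}
(As $r((s-1)a_1a_2)\geq s$, this also shows that $\frob_s(a)$ is finite, given the classical fact that $\frob_1(a)$ is.)

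\begin{lemma} Let $m\geq -1$ be an integer. Then
\begin{equation}
 \binom{m+n-1}{n-1}=\sum_{u\in U} r(m-|u|).
\label{eq:identity}
\end{equation}
\end{lemma}

\begin{proof} The left hand side is the number of $y\in\Z^n_{\geq 0}$ with $|y|=m$; for $m=-1$ it is $0$. Writing $y_i=a_iz_i+u_i$ with $0\leq u_i<a_i$ gives a bijection between the vectors $y\in\Z^n_{\geq 0}$ and the pairs $(z,u)\in\Z^n_{\geq 0}\times U$. It turns the equation $|y|=m$ into $\langle a,z\rangle=m-|u|$, which for each $u$ has $r(m-|u|)$ solutions $z$.
\end{proof}
\bigskip

\section{Frobenius number and binomial coefficients}
\label{bounds}

From now on we abbreviate $\frob_s=\frob_s(a)$. The following statement is the sharper form of Theorem~\ref{thm:main} that the count produces.

\begin{theorem} For all $n\geq 2$ and $s\geq 1$,
\begin{equation*}
 {\rm i)}\quad \binom{\frob_s+\Sigma}{n-1}\geq s\,\Pi,
 \qquad\qquad
 {\rm ii)}\quad \binom{\frob_s-\frob_1+n-2}{n-1}\leq (s-1)\,\Pi.
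\end{equation*}
\label{thm:binom}
\end{theorem}

\begin{proof} For i), take $m=\frob_s+1+\Sigma-n\geq 0$ in \eqref{eq:identity}. Since $|u|\leq\Sigma-n$, every argument $m-|u|$ exceeds $\frob_s$. Hence each of the $\Pi$ summands is at least $s$.

For ii), take $m=\frob_s-\frob_1-1\geq -1$. Since $|u|\geq 0$, every argument $b=m-|u|$ satisfies $\frob_s-b>\frob_1$, and \eqref{eq:mono} gives $r(b)\leq r(\frob_s)$. Hence each of the $\Pi$ summands is at most $s-1$.
\end{proof}

For $n=2$ the two inequalities read
\begin{equation*}
 s\,a_1a_2-a_1-a_2\leq\frob_s\leq \frob_1+(s-1)\,a_1a_2,
\end{equation*}
so they reduce \eqref{eq:two} to its classical case $s=1$. For general $n$ it remains to compare binomial coefficients with powers.

\begin{proof}[Proof of Theorem \ref{thm:main}] Put $N=\frob_s+\Sigma\geq n-1$ and $D=\frob_s-\frob_1\geq 0$. Multiplying the inequalities of Theorem~\ref{thm:binom} by $(n-1)!$, we get
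\begin{equation}
\begin{split}
 N^{n-1}&\geq N(N-1)\cdots(N-n+2)\geq s\,(n-1)!\,\Pi,\\
 D^{n-1}&\leq D(D+1)\cdots(D+n-2)\leq (s-1)\,(n-1)!\,\Pi.
\end{split}
\label{eq:powers}
\end{equation}
Taking $(n-1)$-th roots yields both bounds.
\end{proof}

When $n\geq 3$, the first comparison in each line of \eqref{eq:powers} is strict, except in the second line if $D=0$. So for $n\geq 3$ the lower bound of Theorem~\ref{thm:main} is always strict, and the upper bound is strict whenever $s\geq 2$. In particular we recover the strict form of \eqref{eq:classic}, which was deduced in \cite{AG} from the fact that translates of a simplex of dimension at least two do not tile space. The optimal constants of \cite{AG} and \cite{AHL} go beyond Theorem~\ref{thm:main}, and the present count does not give them.

\end{document}
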